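\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ball}{Ball}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lopt}{\lambda_{\mathrm{opt}}}

\title{Nearly Optimal Dilation for Non-Uniform \texorpdfstring{$k$}{k}-Center\\ without Firefighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-Uniform $k$-Center asks to cover a metric space by given numbers of balls of given radii, dilated by a common factor that should be as small as possible. For the smooth version of this problem, Blauth and Prüßner \cite{BP} recently obtained a deterministic $(\cO_\eps(1),2+\eps)$-approximation and a randomized $(1+\eps,8+\eps)$-approximation. The first factor bounds the budget violation, and the second bounds the loss in dilation.

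We give a short, self-contained proof of both theorems. Earlier proofs round a linear program by turning it into a firefighter problem on a tree. We replace this detour by one elementary step, which makes the largest radius integral and leaves a fractional cover by the smaller radii, with unchanged budgets and radii. Because no error accumulates over the steps, the simpler proof also improves $8+\eps$ to $4+\eps$.
\end{abstract}

\section{Introduction}

In $k$-Center, a finite metric space must be covered by $k$ balls of one radius, which is to be minimized. \emph{Non-Uniform $k$-Center} (NUkC), due to Chakrabarty, Goyal, and Krishnaswamy \cite{CGK}, allows several sizes of balls. Its input is a metric space $(V,d)$ on $n$ points and $L$ \emph{levels}, with radii $r_1\ge\dots\ge r_L\ge0$ and budgets $k_1,\dots,k_L$. One seeks the least \emph{dilation} $\lambda$ for which $V$ can be covered using at most $k_\ell$ balls of radius $\lambda r_\ell$ on each level $\ell$. For example, the levels may be types of vehicles, the radii their speeds, and $\lambda$ the worst response time.

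Unless $\mathsf P=\mathsf{NP}$, the dilation cannot be approximated within any constant if the budgets are strict \cite{CGK}. One therefore studies $(\alpha,\beta)$-approximations, which may exceed the budgets by a factor $\alpha$ and the optimal dilation by a factor $\beta$. The first constant guarantee was $(24,10)$ \cite{CGK}. Blauth, Nöbel, and Zenklusen \cite{BNZ} introduced \emph{Smooth} NUkC (SNUkC), where the violation is measured on each prefix of the levels, and gave a $(1+\eps,15+\eps)$-approximation for it. Blauth and Prüßner \cite{BP} lowered the dilation factor to $8+\eps$ using randomization, and to $2+\eps$ deterministically with a constant budget violation. They also noted that a factor below $2$ is NP-hard to achieve with any constant violation.

\subsection{Main results}

We give a simpler proof of the two main theorems of \cite{BP}. The first comes out stronger, with $4+\eps$ in place of $8+\eps$.

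\begin{theorem}\label{thm:rand}
Fix $\eps>0$. SNUkC admits a randomized $(1+\eps,4+\eps)$-approximation. Failure probability $\delta$ is achieved in time polynomial in the input size and $\log(1/\delta)$.
\end{theorem}

\begin{theorem}\label{thm:det}
Fix $\eps>0$. SNUkC admits a deterministic polynomial-time $(\cO_\eps(1),2+\eps)$-approximation.
\end{theorem}

The proofs use no outside result other than basic linear programming.

\subsection{Techniques and proof ideas}

The algorithms in \cite{CGK,BNZ,BP} guess the few largest balls and round a fractional cover of what is left. In all three, the rounding goes through Resource Minimization for Fire Containment on Trees. A hierarchical clustering is built from the smallest radius upwards, and the fractional cover is transferred to the paths of the resulting tree. A sparsity theorem of Adjiashvili, Baggio, and Zenklusen \cite{ABZ} for the firefighter polytope then gives an integral solution, which is lifted back to the metric. Distances add up along the tree, so a ball of level $\ell$ ends up with radius $2(r_\ell+r_{\ell+1}+r_{\ell+2}+\cdots)$.

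We dispense with the tree, the firefighter problem, and the sparsity theorem. Let $c(u)$ be the fractional coverage that a point $u$ receives from the largest radius. We pick well-separated representatives greedily by $c$ and give each smaller ball to a nearby representative, its \emph{owner}. A representative $p$ has two options. It can open a large ball, which makes all the balls it owns superfluous. Or it can stay closed and scale the fractional values of these balls by $1/(1-c(p))$. The owners are chosen so that \emph{every} combination of options leaves the uncovered points fractionally covered by the smaller radii. Taking the first option with probability $c(p)$ respects all budgets on average, so a basic solution settles all but $L$ of the decisions. We open the undecided representatives too and move on to the next radius. A ball of level $\ell$ now needs only radius $2(r_\ell+r_{\ell+1})$.

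For the largest balls we keep the dual-guided search of \cite{BP}, with a shorter analysis. In particular, our randomized algorithm follows a single branch, so there is no recursion tree to count.

\subsection{Further related work}

For few distinct radii, constant factors are possible without any budget violation. This was shown for two radii in \cite{CGK}, for three in \cite{JRSS}, and for four in \cite{IV}; see \cite{BP} for later developments. The reduction in \cite{JRSS} also eliminates one radius, but it removes the smallest one, enlarges the others, and introduces outliers.

Choosing representatives greedily by fractional coverage is standard \cite{CGK,HPST}. The closest relative of our rounding step is the pseudo-approximation for Colorful $k$-Center by Bandyapadhyay, Inamdar, Pai, and Varadarajan \cite{BIPV}. They follow this greedy choice by a basic solution of a linear program with one constraint per color. In our step, the budgets of the smaller radii take the role of the colors.

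\subsection{Outline}

Section~\ref{sec:outline} states the lemmas and the algorithm. Section~\ref{sec:analysis} analyzes the enumeration, and Section~\ref{sec:rounding} proves the rounding lemmas. The appendices contain the choice of parameters and the standard preprocessing.

\section{High-level outline of our approach}\label{sec:outline}

\subsection{Reduction to compressed instances}

Let $\Ball(v,r)=\{u\in V:d(u,v)\le r\}$ and $k_{\le\ell}=k_1+\dots+k_\ell$. Budgets in SNUkC are nonnegative rationals. For $A\subseteq V\times[L]$, let $A_\ell$ and $A_{\le\ell}$ consist of the pairs of level $\ell$ and of level at most $\ell$. We say that $A$ \emph{covers $U\subseteq V$ with dilation $\beta$} if $U\subseteq\bigcup_{(v,\ell)\in A}\Ball(v,\beta r_\ell)$. A set $A$ that covers $V$ with dilation $\beta$ is
\begin{itemize}
\item \emph{$(\alpha,\beta)$-feasible} if $|A_{\le\ell}|\le\alpha k_{\le\ell}$ for all $\ell\in[L]$, and
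\item \emph{levelwise $(\alpha,\beta)$-feasible} if $|A_\ell|\le\alpha k_\ell$ for all $\ell\in[L]$.
\end{itemize}
Let $\lopt$ be the least $\lambda$ for which a $(1,\lambda)$-feasible set exists. An $(\alpha,\beta)$-approximation for SNUkC must return an $(\alpha,\beta\lopt)$-feasible set.

From now on, fix rationals $0<\eps\le1$ and $\mu>1$ and an integer $b\ge1$. Constants in the $\cO$-notation may depend on all three.

\begin{definition}[cf.\ \cite{BNZ}]
An instance is \emph{compressed} if its budgets are positive integers with $k_{\le L}\le2n$, and if $k_{\le\ell+1}\ge(1+\eps)k_{\le\ell}$ and $r_\ell\ge\mu r_{\ell+1}$ for all $\ell<L$.
\end{definition}

Every level $\ell$ of a compressed instance satisfies
\begin{equation}\label{eq:growth}
\ell\le1+\log_{1+\eps}k_{\le\ell}
\qquad\text{and}\qquad
k_{\le\ell}\le(1+1/\eps)\,k_\ell .
\end{equation}
The following reduction is proved in Appendix~\ref{app:compression}.

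\begin{lemma}\label{lem:compression}
From an instance with a $(1,1)$-feasible set, one can efficiently construct a compressed instance on the same metric that has a levelwise $(1,1)$-feasible set. Any levelwise $(\alpha,\beta)$-feasible set of the new instance can be efficiently converted into a $((1+\eps)\alpha,\mu\beta)$-feasible set of the old one.
\end{lemma}

\subsection{Our approximation guarantees}

Put $\alpha_t:=tb(1+\eps)+\eps$ for $t\in\{1,2\}$, and $\beta_b:=2+2\mu^{-b}$.

\begin{theorem}\label{thm:compressed}
Consider a compressed instance that has a levelwise $(1,1)$-feasible set. In polynomial time, one can find
\begin{enumerate}
\item[(a)] a levelwise $(\alpha_1,\beta_b)$-feasible set with probability $n^{-\cO(1)}$, and
\item[(b)] a levelwise $(\alpha_2,\beta_b)$-feasible set deterministically.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:rand} is the case $b=1$ of part (a), and Theorem~\ref{thm:det} follows from part (b) with $b$ large; see Appendix~\ref{app:parameters}. For every $b$, the final dilation factor $2\mu(1+\mu^{-b})$ is below the corresponding factor $2\mu/(1-\mu^{-b})$ in \cite{BP}.

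Until the appendices, the instance is compressed and $\OPT$ is a fixed levelwise $(1,1)$-feasible set. The sets $\Ball(v,r_\ell)$ with $(v,\ell)\in\OPT$ are the \emph{optimal balls}.

\subsection{Rounding fractional solutions}

For $U\subseteq V$, a set of levels $I\subseteq[L]$, and $\alpha\ge0$, the fractional covers of $U$ by the levels in $I$ form the polytope
\[
Q_\alpha(U,I):=\Bigl\{x\in\R_{\ge0}^{V\times I}:\
\sum_{\ell\in I}\ \sum_{v\in\Ball(u,r_\ell)}x_{v,\ell}\ge1\ \ \forall\,u\in U,\quad
\sum_{v\in V}x_{v,\ell}\le\alpha k_\ell\ \ \forall\,\ell\in I\Bigr\}.
\]
The next lemma is our replacement for the firefighter machinery.

\begin{lemma}\label{lem:peeling}
Let $\gamma\ge0$ satisfy $r_{\ell'}\le\gamma r_\ell$ for all $\ell<\ell'$ in $I$. If $Q_\alpha(U,I)\ne\emptyset$, then one can efficiently find a set $A\subseteq V\times I$ that covers $U$ with dilation $2+2\gamma$ and has $|A_\ell|\le\alpha k_\ell+|I|$ for all $\ell\in I$.
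\end{lemma}

The additive term is harmless on levels whose budget is much larger than $|I|$. As in \cite{BNZ,BP}, we mark such levels off by two thresholds. Let $h_0:=L$. For $j=1,2$, let $h_j$ be the largest $\ell\le h_{j-1}$ with $k_\ell<h_{j-1}/\eps$, or $0$ if there is none. By \eqref{eq:growth}, we have $k_{\le h_j}=\cO(h_{j-1})$ and $h_0=\cO(\log n)$. Using \eqref{eq:growth} once more to bound $h_1$, we get
\begin{equation}\label{eq:thresholds}
k_{\le h_1}=\cO(\log n),\qquad h_1=\cO(\log\log n),\qquad k_{\le h_2}=\cO(\log\log n).
\end{equation}

Fix $t=1$ for the randomized algorithm and $t=2$ for the deterministic one, and write
\[
h:=h_t,\qquad K:=k_{\le h},\qquad J:=\{h+1,\dots,L\}.
\]
Combining Lemma~\ref{lem:peeling} with the buckets of \cite{BP} gives the following.

\begin{lemma}\label{lem:buckets}
If $Q_{1+\eps}(U,J)\ne\emptyset$, then one can efficiently find a set $A\subseteq V\times J$ that covers $U$ with dilation $\beta_b$ and has $|A_\ell|\le\alpha_tk_\ell$ for all $\ell\in J$.
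\end{lemma}

Both lemmas are proved in Section~\ref{sec:rounding}.

\subsection{Dual-guided enumeration}

When Lemma~\ref{lem:buckets} does not apply, the certificate of infeasibility points to the optimal balls on the first $h$ levels. This is the key observation of \cite{BP}.

\begin{lemma}\label{lem:weights}
If $Q_{1+\eps}(U,J)=\emptyset$, then one can efficiently find a probability distribution $w$ on $U$ under which the union of the optimal balls of level at most $h$ has mass at least $\eps/2$.
\end{lemma}

\begin{proof}
By Farkas' lemma, we can compute $w\in\R^U_{\ge0}$ and $q\in\R^J_{\ge0}$ with
\[
w\bigl(U\cap\Ball(v,r_\ell)\bigr)\le q_\ell\quad\forall\,(v,\ell)\in V\times J
\qquad\text{and}\qquad
(1+\eps)\sum_{\ell\in J}k_\ell q_\ell<w(U).
\]
Scale them so that $w(U)=1$. The optimal balls with level in $J$ then have total mass less than $1/(1+\eps)\le1-\eps/2$. The other optimal balls cover the rest of $U$.
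\end{proof}

For $C\subseteq V\times[h]$, let $U_C:=V\setminus\bigcup_{(u,\ell)\in C}\Ball(u,2r_\ell)$. Both parts of Theorem~\ref{thm:compressed} use Algorithm~\ref{alg:main}, with different rules for the choice in line~\ref{line:choose}. If $h=0$, then $\OPT$ shows that the loop is skipped, so we assume $h\ge1$.

\begin{algorithm}[ht]
\caption{Guess, then round}\label{alg:main}
\begin{algorithmic}[1]
\State $C\gets\emptyset$
\While{$Q_{1+\eps}(U_C,J)=\emptyset$}
\State Compute a distribution $w$ on $U_C$ by Lemma~\ref{lem:weights}.
\State Choose a pair $(u,\ell)\in U_C\times[h]$.\label{line:choose}
\State If $|C_\ell|=k_\ell$, \textbf{abort}. Otherwise add $(u,\ell)$ to $C$.
\EndWhile
\State Cover $U_C$ by a set $A$ from Lemma~\ref{lem:buckets}, and \textbf{output} $C\cup A$.
\end{algorithmic}
\end{algorithm}

\section{Analysis of the enumeration procedures}\label{sec:analysis}

A run makes at most $K+1$ choices, since each choice either adds a new pair to $C$ or aborts. Every output is levelwise $(\alpha_t,\beta_b)$-feasible, because $C$ respects the budgets, $C$ and $A$ use different levels, and $\beta_b\ge2$. So we only need a run that does not abort.

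Call a choice $(u,\ell)$ \emph{good} if $u$ lies in an optimal ball of level $\ell$. That ball is contained in $\Ball(u,2r_\ell)$, so it contains no point chosen later. Hence a run makes at most $k_\ell$ good choices of level $\ell$, and \emph{a run in which all choices are good produces an output}.

\subsection{Randomized enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:compressed}(a)]
In line~\ref{line:choose}, draw $u$ with probability $w_u$, rounded down to a power of two if positive, so that fair coins suffice. Independently, draw the level $\ell\in[h]$ with probability $2^{\ell-h-1}$. Abort with the leftover probability.

Let $\phi_\ell:=\frac\eps4\,2^{\ell-h-1}\le1$. Let $\Phi(C)$ be the product of $\phi_\ell$ over all $(v,\ell)\in\OPT_{\le h}$ whose ball meets $U_C$. We claim that from a set $C$ reached by good choices, the run produces an output with probability at least $\Phi(C)$.

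We use induction on $|U_C|$. The claim is clear if the loop ends at $C$. Otherwise, by Lemma~\ref{lem:weights}, with probability at least $\eps/4$ we draw a point $u$ in an optimal ball of level at most $h$. Given such a point $u$, fix one such ball, and let $\ell$ be its level. With probability $2^{\ell-h-1}$ we draw this level. The choice is then good, and the factor $\phi_\ell$ of this ball drops out of $\Phi$. By induction, the success probability given $u$ is at least $2^{\ell-h-1}\Phi(C)/\phi_\ell=\frac4\eps\Phi(C)$. This proves the claim.

By \eqref{eq:growth}, we have $\sum_{\ell\le h}(h+1-\ell)k_\ell=\sum_{\ell\le h}k_{\le\ell}\le(1+1/\eps)K$. Therefore
\[
\Phi(\emptyset)\ge(\eps/4)^K\,2^{-(1+1/\eps)K},
\]
which is $n^{-\cO(1)}$ because $K=\cO(\log n)$ by \eqref{eq:thresholds}.
\end{proof}

\subsection{Deterministic enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:compressed}(b)]
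In line~\ref{line:choose}, call a set $U_C\cap\Ball(v,r_\ell)$ with $(v,\ell)\in V\times[h]$ \emph{heavy} if its mass is at least $\theta:=\eps/(2K)$. Since $|\OPT_{\le h}|\le K$, Lemma~\ref{lem:weights} shows that one of the heavy sets comes from $\OPT_{\le h}$.

We hit all heavy sets greedily, as in \cite{Lov}. In any family of heavy sets, a point drawn from $w$ lies in at least a $\theta$ fraction in expectation, so some point of $U_C$ does. There are at most $hn$ heavy sets. Repeatedly taking a point that lies in the most sets not yet hit therefore gives a hitting set $H\subseteq U_C$ with $|H|\le1+\theta^{-1}\ln(hn)$.

Branch over all pairs in $H\times[h]$. One of them is good, so some branch makes only good choices and produces an output. By \eqref{eq:thresholds}, we have $h\le K=\cO(\log\log n)$. The search tree thus has degree $(\log n)^{\cO(1)}$ and depth $\cO(\log\log n)$, and hence $n^{o(1)}$ nodes.
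\end{proof}

\section{Rounding fractional solutions}\label{sec:rounding}

\begin{proof}[Proof of Lemma~\ref{lem:peeling}]
We use induction on $|I|$. If $U=\emptyset$, which is forced when $I=\emptyset$, take $A=\emptyset$. Otherwise let $i:=\min I$ and $I':=I\setminus\{i\}$, compute a point $x\in Q_\alpha(U,I)$, and put
\[
c(u):=\sum_{v\in\Ball(u,r_i)}x_{v,i}\qquad\text{for }u\in U .
\]

\emph{Representatives and owners.}
Go through $U$ in order of nonincreasing $c$, and add a point to a set $P$ if it is farther than $2r_i$ from all points added before. The balls $\Ball(p,r_i)$ with $p\in P$ are disjoint, so $\sum_{p\in P}c(p)\le\alpha k_i$. Every $u\in U$ has a \emph{representative} $\pi(u)\in P$ with $d(u,\pi(u))\le2r_i$ and $c(\pi(u))\ge c(u)$.

For each $(v,\ell)\in V\times I'$, take a point of $U\cap\Ball(v,r_\ell)$ that maximizes $c$, and call its representative the \emph{owner} $o(v,\ell)$. If there is no such point, the owner is an arbitrary element of $P$. Then every $u\in U\cap\Ball(v,r_\ell)$ satisfies
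\begin{equation}\label{eq:owner}
d\bigl(u,o(v,\ell)\bigr)\le2r_\ell+2r_i\le(2+2\gamma)r_i
\qquad\text{and}\qquad
c\bigl(o(v,\ell)\bigr)\ge c(u).
\end{equation}

\emph{Opening the balls of level $i$.}
Consider the following system in $y,z\in\R^P_{\ge0}$. Here $y_p$ is the extent to which $p$ is opened, and $z_p$ scales the balls that $p$ owns.
\begin{align}
y_p+(1-c(p))\,z_p&=1 &&\forall\,p\in P,\label{eq:choice}\\
\sum_{p\in P}y_p&\le\alpha k_i,\label{eq:top}\\
\sum_{v\in V}z_{o(v,\ell)}\,x_{v,\ell}&\le\alpha k_\ell &&\forall\,\ell\in I'.\label{eq:lower}
\end{align}
It is satisfied by $y_p=c(p)$ and $z_p=1$, so we can compute a basic feasible solution $(y,z)$. There are $|P|+|I|$ constraints, so at most this many variables are nonzero. By \eqref{eq:choice}, at least one of $y_p$ and $z_p$ is nonzero for every $p$. Hence both are nonzero for at most $|I|$ points $p$, and all other points have $y_p\in\{0,1\}$. By \eqref{eq:top}, the set $S:=\{p\in P:y_p>0\}$ therefore has size at most $\alpha k_i+|I|$. We put $S\times\{i\}$ into $A$.

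\emph{The rest is still fractionally covered.}
Let $U'$ consist of the points of $U$ farther than $(2+2\gamma)r_i$ from every point of $S$. We claim that
\[
x'_{v,\ell}:=z_{o(v,\ell)}\,x_{v,\ell}
\]
defines a point of $Q_\alpha(U',I')$. The budget constraints are \eqref{eq:lower}. For the covering constraints, let $u\in U'$. Its representative is not in $S$, so \eqref{eq:choice} gives $c(u)\le c(\pi(u))<1$. Now take any $(v,\ell)\in V\times I'$ with $u\in\Ball(v,r_\ell)$, and let $p$ be its owner. The first part of \eqref{eq:owner} gives $p\notin S$. By \eqref{eq:choice} and the second part of \eqref{eq:owner},
\[
1=(1-c(p))\,z_p\le(1-c(u))\,z_p .
\]
So every ball on a level in $I'$ that contains $u$ is scaled by at least $1/(1-c(u))$. Under $x$, these balls have total value at least $1-c(u)$. Under $x'$, they therefore have total value at least $1$, as claimed.

The induction hypothesis for $U'$ and $I'$ supplies the rest of $A$. Each of the at most $|I|$ rounds solves two linear programs, and $x$ is recomputed from the input in every round. Hence the running time is polynomial.
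\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:buckets}]
Compute $x\in Q_{1+\eps}(U,J)$, and partition $J$ into the $tb$ \emph{buckets}
\[
\{\ell:\ h_j<\ell\le h_{j-1},\ \ \ell\equiv s\pmod b\},\qquad j\in[t],\ s\in[b].
\]
Assign each point of $U$ to a bucket from which it receives coverage at least $1/(tb)$ under $x$. Let $U_I$ be the set of points assigned to bucket $I$. The restriction of $tb\,x$ to $I$ lies in $Q_{tb(1+\eps)}(U_I,I)$. Distinct levels in $I$ are at least $b$ apart, so Lemma~\ref{lem:peeling} applies with $\gamma=\mu^{-b}$. If $I$ has index $j$, then the definition of $h_j$ gives $|I|\le h_{j-1}\le\eps k_\ell$ for all $\ell\in I$. We thus cover $U_I$ with dilation $\beta_b$, using at most $\alpha_tk_\ell$ balls on each level $\ell\in I$. The buckets are disjoint, so the union of these covers is as required.
\end{proof}

\section*{Origin of the results}

Theorem~\ref{thm:det}, and Theorem~\ref{thm:rand} with $8+\eps$, are due to Blauth and Prüßner \cite{BP}. The buckets and the idea of sampling or hitting according to dual weights also come from their paper. They trace the former to Prüßner's bachelor's thesis and the latter to a proposal by GPT-6 Astra. Compression and the two thresholds come from \cite{ABZ,CGK,BNZ}, and the idea of paying an additive term $L$ to round a basic solution comes from \cite{ABZ}. Guessing the level of an uncovered point and opening an enlarged ball there also appears in \cite{BFM}. To our knowledge, the rounding by owners and rescaling in Lemma~\ref{lem:peeling} and the resulting factor $4+\eps$ are new.

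\begin{thebibliography}{BIPV19}
\bibitem[ABZ19]{ABZ} D.~Adjiashvili, A.~Baggio, and R.~Zenklusen. Firefighting on trees beyond integrality gaps. \emph{ACM Transactions on Algorithms} 15(2), 2019.
\bibitem[BFM21]{BFM} S.~Bandyapadhyay, Z.~Friggstad, and R.~Mousavi. Parameterized approximation algorithms for $k$-center clustering and variants. arXiv:2112.10195, 2021.
\bibitem[BIPV19]{BIPV} S.~Bandyapadhyay, T.~Inamdar, S.~Pai, and K.~Varadarajan. A constant approximation for colorful $k$-center. \emph{ESA}, 2019. arXiv:1907.08906.
\bibitem[BNZ25]{BNZ} J.~Blauth, C.~Nöbel, and R.~Zenklusen. Toward optimal approximations for resource-minimization for fire containment on trees and non-uniform $k$-center. arXiv:2512.17049, 2025.
\bibitem[BP26]{BP} J.~Blauth and S.~Prüßner. Nearly optimal dilation for non-uniform $k$-center with constant-factor budget violation. arXiv:2611.17100, 2026.
\bibitem[CGK20]{CGK} D.~Chakrabarty, P.~Goyal, and R.~Krishnaswamy. The non-uniform $k$-center problem. \emph{ACM Transactions on Algorithms} 16(4), Article 46, 2020.
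\bibitem[HPST17]{HPST} D.~G.~Harris, T.~Pensyl, A.~Srinivasan, and K.~Trinh. A lottery model for center-type problems with outliers. arXiv:1710.00287, 2017.
\bibitem[IV22]{IV} T.~Inamdar and K.~Varadarajan. Non-uniform $k$-center and greedy clustering. \emph{SWAT}, 2022. arXiv:2111.06362.
\bibitem[JRSS22]{JRSS} X.~Jia, L.~Rohwedder, K.~Sheth, and O.~Svensson. Towards non-uniform $k$-center with constant types of radii. \emph{SOSA}, 2022. arXiv:2110.02688.
\bibitem[Lov75]{Lov} L.~Lovász. On the ratio of optimal integral and fractional covers. \emph{Discrete Mathematics} 13:383--390, 1975.
\end{thebibliography}

\appendix

\section{Parameter readjustment}\label{app:parameters}

\begin{proof}[Proof of Theorems~\ref{thm:rand} and~\ref{thm:det}]
The optimum $\lopt$ is $0$ or a ratio $d(u,v)/r_\ell$ with $r_\ell>0$. For each such candidate $\lambda$, multiply the radii by $\lambda$ and apply Lemma~\ref{lem:compression} and Theorem~\ref{thm:compressed}, giving up if the polynomial time bound is exceeded. For $t=1$, repeat each run $n^{\cO(1)}\lceil\ln(1/\delta)\rceil$ times. Return a result for the smallest $\lambda$ at which some result is $((1+\eps)\alpha_t,\mu\beta_b\lambda)$-feasible for the input. The candidate $\lopt$ passes this test always if $t=2$, and with probability at least $1-\delta$ if $t=1$. Since $(1+\eps)\alpha_t\le(1+5\eps)tb$, we obtain a
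\[
\bigl((1+5\eps)\,tb,\ \ 2\mu+2\mu^{1-b}\bigr)\text{-approximation}.
\]
Let the desired accuracy be a rational $\eta\in(0,1]$. Taking $t=b=1$, $\eps=\eta/5$, and $\mu=1+\eta/2$ gives $(1+\eta,4+\eta)$. Taking $t=2$, $\eps=1$, $\mu=1+\eta/4$, and $b=1+\lceil\log_\mu(4/\eta)\rceil$ gives $(12b,2+\eta)$.
\end{proof}

\section{Compression}\label{app:compression}

\begin{proof}[Proof of Lemma~\ref{lem:compression}]
Round each positive radius up to an integer power of $\mu$. For each value $\rho$ among the rounded radii, possibly including $0$, let $i(\rho)$ be the last level with this value, and put $N(\rho):=\min\{n,\lfloor k_{\le i(\rho)}\rfloor\}$. Go through the values $\rho$ in decreasing order, starting with no new levels. Whenever $N(\rho)$ exceeds the total budget $T$ of the new levels so far, append a new level of radius $\rho$ whose budget raises the total to $\lfloor(1+\eps)N(\rho)\rfloor$. This number is an integer larger than $T$, it is at most $2n$, and it is at least $\lfloor(1+\eps)(T+1)\rfloor\ge(1+\eps)T$. So the new instance is compressed.

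Take an inclusion-minimal $(1,1)$-feasible set of the old instance. It has at most $n$ balls, which we sort by level. If the $m$th ball has rounded radius $\rho$, then $m\le N(\rho)$, and by construction the new levels of radius at least $\rho$ have total budget at least $N(\rho)$. Filling the new levels in order with these balls therefore shrinks no ball and gives a levelwise $(1,1)$-feasible set.

Conversely, take a levelwise $(\alpha,\beta)$-feasible set of the new instance, and move its centers of radius $\rho$ to the old level $i(\rho)$. Since $\rho\le\mu r_{i(\rho)}$, they cover $V$ with dilation $\mu\beta$. Fix an old level $\ell$, and let $\rho$ be the smallest new radius with $i(\rho)\le\ell$. If there is none, the first $\ell$ levels receive no centers. Otherwise they receive at most $\alpha\lfloor(1+\eps)N(\rho)\rfloor\le(1+\eps)\alpha k_{\le\ell}$ centers.
\end{proof}

\end{document}
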